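# Degeneracy, Consistency and Efficiency Results for Sparse Exponential-Family Random Graphs with Geometrically Weighted Terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometrically weighted edgewise shared partner (GWESP) term is the standard way of modeling transitivity in exponential-family random graphs. Its statistical theory has so far required many known, independent neighborhoods. We study a single sparse graph on $n$ nodes without such structure. First, the model with edge and GWESP terms is degenerate: uniformly over all parameter values, it gives superexponentially small probability to graphs with $O(n)$ edges of which order $n$ lie in triangles. Second, hubs are the only obstruction. When degrees are capped anywhere between $\log n$ and a small power of $n$, we find the scaling that produces sparse clustered graphs. Under this scaling, the maximum likelihood estimator of all parameters, including the decay parameter and covariate effects, is asymptotically normal and efficient. Third, no cap is needed for the full specification of Snijders, Pattison, Robins and Handcock when its two-path coefficient is negative. That model generates sparse clustered graphs, and its maximum likelihood estimator is consistent.

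## 1. Introduction

Large social networks tend to be both sparse and clustered: the mean degree is bounded, yet a positive fraction of the edges lie in triangles. The usual model for such data is an exponential-family random graph with a GWESP term [9, 21]. The term was introduced to replace the triangle count, which leads to degenerate models, and it is generally regarded as well-behaved [18, 19]. It is routinely fitted to a single network by maximum likelihood, with standard errors taken from the Fisher information.

There is little theory behind this practice. Schweinberger and Stewart [19] proved consistency when the nodes are partitioned into many known neighborhoods whose subgraphs are independent. Without such a partition, two questions have remained open. Can the model generate large graphs that are sparse and clustered? Can its parameters be estimated from one such graph? Krivitsky and Kolaczyk [11] raised both questions for the GWESP term with decay zero and studied them by simulation.

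We answer both questions for every value of the decay parameter.

- *The GWESP term does not remove degeneracy.* No parameter values, however they depend on $n$, make the model with edge and GWESP terms generate sparse clustered graphs (Theorem 1).
- *The model has a metastable phase without hubs, in which likelihood inference is valid.* We describe this phase in Theorem 2. In it, the maximum likelihood estimator is asymptotically normal and efficient, and the usual standard errors are asymptotically correct (Theorem 3).
- *A negative two-path coefficient repairs the model on the set of all graphs.* The specification of [21] then generates sparse clustered graphs and can be estimated consistently from one of them (Theorem 4).

These results use no neighborhoods, projectivity or weak dependence assumptions. In Theorems 2–4 the GWESP coefficient tends to infinity.

Section 2 defines the models. Section 3 describes the graphs they generate, and Section 4 treats estimation. Section 5 compares the results with earlier work. All proofs are in the supplement.

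## 2. Exponential-family random graphs with geometrically weighted terms

We identify an undirected graph $x$ on $\{1,\dots,n\}$ with its set of edges, so that $|x|$ is the number of edges. Let $d_i(x)$ be the degree of node $i$, and let $s_{ij}(x)$ be the number of shared partners (common neighbors) of $i$ and $j$. For $r\in[0,1]$, put
$$w_r(0)=0,\qquad w_r(s)=1+r+\dots+r^{s-1},\qquad W_r(x)=\sum_{e\in x}w_r(s_e(x)).$$
Then $W_r$ is the GWESP statistic with decay $\vartheta$, where $r=1-e^{-\vartheta}$. In particular, $W_0$ counts the edges that lie in triangles, and $W_1$ is three times the number of triangles.

We consider the curved exponential families
$$p_\theta(x)\propto\exp\big(\theta_1|x|+\theta_2W_r(x)+\langle\beta,U(x)\rangle\big),\qquad x\in\mathbb X,$$
with parameter $\theta=(\theta_1,\theta_2,r,\beta)\in\Theta=\mathbb R^2\times[0,1]\times\mathbb R^q$.

- **Model 1.** $\mathbb X$ is the set of all graphs, and $U(x)=\sum_{e\in x}c_e$ for known covariates $c_e\in\mathbb R^q$, where $q\ge0$ is fixed. The covariates are uniformly bounded. The average of $(1,c_e)(1,c_e)^\top$ over all pairs $e$ has smallest eigenvalue bounded away from $0$.
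- **Model 2.** This is Model 1 restricted to graphs whose degrees are at most an integer $\Delta=\Delta_n$.
- **Model 3.** $\mathbb X$ is the set of all graphs, and $U=(U_1,U_2)$ with
$$U_1(x)=\sum_iw_{\rho_1}(d_i(x)),\qquad U_2(x)=\sum_{i<j}w_{\rho_2}(s_{ij}(x)),$$
where $\rho_1\in[0,1)$ and $\rho_2\in[0,1]$ are known.

Model 3 is the specification of [21]. Its additional terms are the geometrically weighted degree and the alternating two-path statistic. The latter is the number of two-stars when $\rho_2=1$.

The data-generating parameter is $\theta^\star$. Its coordinate $r^\star\in[0,1)$ is fixed, and the other coordinates may depend on $n$. We write $w=w_{r^\star}$, $W=W_{r^\star}$ and $W'=\partial_rW_r|_{r=r^\star}$.

*Definition. Sparse clustered graphs.* For $A\ge1$, let $\mathscr C(A)$ be the set of graphs that have at most $An$ edges, at least $n/A$ of which lie in triangles.

*Definition. Motifs.* A motif is a nonempty set of edges in which any two distinct edges are linked by a chain of triangles, consecutive triangles sharing an edge. A single edge is a motif. The maximal motifs contained in $x$ partition the edges of $x$, and we denote the set of them by $\mathscr M(x)$.

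*Definition. Critical scaling.* Let
$$\gamma=\min_{s\ge1}\frac{s}{(s+2)\,w(s)}.$$
The ratio tends to $1-r^\star$ and is below this limit for all large $s$. Hence the minimum is attained, at finitely many $s$, and $\gamma<1-r^\star$. Let $k-2$ be the smallest minimizer. The *critical cliques* are $K_2$ and the complete graphs $K_{s+2}$ for which $s$ is a minimizer. We call $\theta^\star$ *critically scaled* if $\beta^\star$ is bounded and
$$\theta_1^\star=-\log n+O(1),\qquad\theta_2^\star=\gamma\log n+O(1).$$

For a connected graph $F$ with $v(F)$ nodes, let
$$\chi(F)=v(F)-|F|+\gamma W(F).$$
For $r^\star>0$, let $\kappa$ be the largest value of $\chi(F)$ over the motifs $F$ for which $(W(F),W'(F))$ is not a multiple of $(W(K_k),W'(K_k))$.

**Proposition 1.** *Every motif has $\chi\le1$, with equality only for the critical cliques. If $r^\star>0$, then $1/2<\kappa\le1$. If $r^\star>1/2$, then $k\ge4$. If $r^\star\le1/2$, then $\gamma=1/3$, $k=3$ and, for $r^\star>0$,*
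$$\kappa=\max\Big\{\frac{2+r^\star}3,\;2r^\star\Big\}.$$

The range $r^\star\le1/2$ corresponds to $\vartheta\le\log2$.

*Notation.* Probabilities and expectations are taken under $\theta^\star$ unless indicated otherwise. Limits are as $n\to\infty$, and inequalities are asserted for all large $n$. The constants $c,C>0$ do not depend on $n$ and may change from line to line. For a vector $a$, the Euclidean norm is $|a|$.

## 3. Degeneracy and nondegeneracy results

### 3.1. Main idea: the model generates its own neighborhoods

Every triangle lies in a single maximal motif. The probabilities in Models 1 and 2 therefore factorize as
$$p_\theta(x)\propto\prod_{H\in\mathscr M(x)}z_\theta(H),\qquad z_\theta(H)=\exp\big(\theta_1|H|+\theta_2W_r(H)+\langle\beta,U(H)\rangle\big).\tag{3.1}$$
We write $z=z_{\theta^\star}$. If motifs appeared independently, critical scaling would produce about $n^{\chi(F)}$ motifs of shape $F$.

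To bound $\chi$, order the nodes of $F$ at random, and discard each edge that has a shared partner preceding both of its endpoints. An edge $e$ is kept with probability $2/(s_e+2)$, and the kept edges rebuild $F$ by closing triangles. Hence
$$v(F)-1\le\sum_{e\in F}\frac2{s_e+2}\le|F|-\gamma W(F).\tag{3.2}$$

We strengthen (3.2) by a gap proportional to $|F|$ for all motifs other than the critical cliques, and we turn it into a counting bound. Each kept edge can be placed in about $n$ ways. The discarded edges can be placed in far fewer ways, as long as few pairs of nodes have shared partners. The graph is then made of small, overlapping, nearly independent motifs, which play the part of the neighborhoods in [19].

A hub breaks this argument. Joining one node to all others costs a factor $e^{-O(n\log n)}$. It also gives every other pair a shared partner, which gains a factor $\exp(cn^{1+\gamma})$.

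### 3.2. Degeneracy of the unrestricted model

No other scaling avoids this problem.

**Theorem 1.** *Let $A\ge1$. Let $\eta_0,\dots,\eta_{n-2}$ be any monotone sequence of real numbers, and let $\Psi$ be any function of graphs that changes by at most $A$ when an edge is added. Suppose that, on the set of all graphs,*
$$\mathbb P(X=x)\propto\exp\Big(\sum_{e\in x}\eta_{s_e(x)}+\Psi(x)\Big).$$
*Then there is $n_0$, depending only on $A$, such that for $n\ge n_0$,*
$$\mathbb P\big(X\in\mathscr C(A)\big)\le\exp\Big(-\frac{n\log\log n}{3A}\Big).$$

The theorem covers Model 1 uniformly over all $\theta_1,\theta_2\in\mathbb R$, all $r\in[0,1]$ and bounded $\beta$. It still applies when a geometrically weighted degree term with a bounded coefficient is added. Such a model, fitted by any method to a large sparse clustered network, almost never generates another one.

### 3.3. Random graphs without hubs

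Let $\mathscr H$ be the set of motifs on $\{1,\dots,n\}$ with degrees at most $\Delta$. For a motif $F$, let $N_F$ be the number of members of $\mathscr M(X)$ isomorphic to $F$, and let $\mu_F=\sum_{H\cong F}z(H)$.

**Theorem 2.** *For every $r^\star\in[0,1)$ there is $\delta>0$ such that the following holds for Model 2 with $\log n\le\Delta\le n^\delta$ and bounded $\beta^\star$.*

*(a) The parameter $\theta^\star$ is critically scaled if and only if there is $A$ such that, with probability tending to $1$, $X\in\mathscr C(A)$ and at least $n/A$ edges of $X$ lie in no triangle.*

*(b) Under critical scaling, $\mu_F$ is of order $n^{\chi(F)}$. The variables $(N_F-\mu_F)/\sqrt{\mu_F}$, over the shapes $F$ with $\chi(F)>0$, converge jointly to independent standard normal variables. The expected number of edges in maximal motifs other than critical cliques is $O(n^{1-\delta})$. With probability tending to $1$, all degrees are less than $\log n$.*

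By the last statement, the choice of $\Delta$ changes the law of $X$ by $o(1)$ in total variation.

For $t:\mathscr H\to\mathbb R$, put
$$t(x)=\sum_{H\in\mathscr M(x)}t(H),\qquad\|t\|=\max_{H\in\mathscr H}\frac{|t(H)|}{|H|}.$$
The next result shows that the log-likelihood is that of independent Poisson motif counts, up to a bounded error.

**Proposition 2.** *In the setting of Theorem 2, under critical scaling, every $t$ with $\|t\|\le1$ satisfies*
$$\Big|\log\mathbb E\,e^{t(X)}-\sum_{H\in\mathscr H}z(H)\big(e^{t(H)}-1\big)\Big|\le C\|t\|.$$

Model 2 is a metastable phase of Model 1. Consider the Gibbs sampler that updates one uniformly chosen pair of nodes at each step.

**Proposition 3.** *In the setting of Theorem 2, under critical scaling, Model 1 gives probability at most $\exp(-cn^{1+\gamma})$ to the graphs with degrees at most $\Delta$. Nevertheless, the Gibbs samplers of Models 1 and 2, started from the same draw from Model 2, can be coupled to agree for $e^\Delta$ steps with probability tending to $1$.*

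Taking $\Delta=\lfloor n^\delta\rfloor$ shows that a simulation of polynomial length, started in this phase, does not reveal the degeneracy.

## 4. Consistency and efficiency results: maximum likelihood estimators

Let $\widehat\theta$ be any maximizer of $p_\theta(X)$ over the whole of $\Theta$, and let $\mathcal I(\theta)$ be the Fisher information matrix.

### 4.1. Models with capped degrees

**Theorem 3.** *Consider Model 2 with $\log n\le\Delta\le n^\delta$. Let $\theta^\star$ be critically scaled, with $r^\star\in(0,1)$, and write $\mathcal I=\mathcal I(\theta^\star)$. Then $\widehat\theta$ exists with probability tending to $1$, and the following hold.*

*(a) There are random vectors $Z_n$, converging in distribution to $N(0,I_{3+q})$, such that, uniformly over bounded $h$,*
$$\log\frac{p_{\theta^\star+\mathcal I^{-1/2}h}(X)}{p_{\theta^\star}(X)}=\langle h,Z_n\rangle-\frac{|h|^2}2+o_p(1),\qquad\mathcal I^{1/2}(\widehat\theta-\theta^\star)=Z_n+o_p(1).$$

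*(b) $\mathcal I^{-1/2}\,\mathcal I(\widehat\theta)\,\mathcal I^{-1/2}$ converges in probability to the identity matrix.*

*(c) The asymptotic standard deviations have the following exact orders.*

| Parameter | Order |
|---|---|
| $\theta_1$ and each coordinate of $\beta$ | $n^{-1/2}$ |
| $\theta_2$ | $n^{-1/2}$ if $r^\star\le1/2$, and $n^{-\kappa/2}$ if $r^\star>1/2$ |
| $r$ | $n^{-\kappa/2}/\log n$ |

*If instead $r^\star\in[0,1)$ is known, then (a) and (b) hold for the remaining $2+q$ parameters, and all standard deviations are of order $n^{-1/2}$.*

Part (a) says that the family is locally asymptotically normal and that $\widehat\theta$ is efficient in the sense of Hájek and Le Cam [24, Chapter 8]. By (a) and (b), Wald intervals and likelihood ratio confidence regions have the correct asymptotic coverage.

In the simplest case, an efficient estimator is available in closed form.

**Corollary 1.** *In the setting of Theorem 3, let $q=0$ and let $r^\star\in[0,1/2)$ be known. Then, up to errors $o_p(n^{-1/2})$,*
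$$\widehat\theta_1=\log\frac{N_{K_2}}{\binom n2},\qquad\widehat\theta_1+\widehat\theta_2=\frac13\log\frac{N_{K_3}}{\binom n3}.$$

### 4.2. Models with two-path terms

A hub creates order $n^2$ pairs with a shared partner. A negative two-path coefficient therefore suppresses hubs without any restriction on the sample space.

**Theorem 4.** *Consider Model 3. Let $\theta^\star$ be critically scaled, with $r^\star\in(0,1)$ and with fixed $\beta_1^\star\in\mathbb R$ and $\beta_2^\star<0$. Then there are constants $A$ and $C$ such that, with probability tending to $1$:*

*(a) $X\in\mathscr C(A)$, and at least $n/A$ edges of $X$ lie in no triangle;*

*(b) $\widehat\theta$ exists, and*
$$|\widehat\theta_1-\theta_1^\star|+|\widehat\beta-\beta^\star|\le C\sqrt{\frac{\log n}n},\qquad|\widehat\theta_2-\theta_2^\star|+|\widehat r-r^\star|\log n\le C\sqrt{\frac{\log n}{n^\kappa}}.$$

*If instead $r^\star\in[0,1)$ is known, the same holds for the remaining parameters, with $\kappa$ replaced by $1$.*

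There is no smallness condition on $\beta^\star$, and phase transitions need not be excluded.

## 5. Comparison with existing results

*Models with additional structure.* The GWESP result of Schweinberger and Stewart [19] requires the number of independent neighborhoods to be large relative to the sixth power of their size. Stewart [22] obtained minimax rates and normal approximations under local dependence. Stewart and Schweinberger [23] treated pseudolikelihood estimators when overlapping subpopulations are known. Shalizi and Rinaldo [20] proved consistency for projective families, which excludes the models considered here.

*Dense graphs.* The results of [1, 5, 15, 16] concern subgraph counts in graphs with order $n^2$ edges.

*Sparse graphs.* Mukherjee [14] treated statistics that are functions of the degrees. The closest rigorous work is that of Chakraborty, van der Hofstad and den Hollander [3]. They tilt a sparse Erdős–Rényi graph by the number of *nodes* in triangles, with coefficient $\frac13\log n+O(1)$, and obtain sparsity, linearly many triangles and consistent estimators. Their statistic is at most $n$, so a hub cannot produce the superlinear gain that it produces for GWESP. The role of hubs is familiar from large deviations, and from the work of Cook and Dembo [7] on models with growing degrees. A different restriction of the sample space was proposed as a remedy for degeneracy in [10].

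*The question of Krivitsky and Kolaczyk.* For $r=0$, the authors of [11] asked whether logarithmic offsets can stabilize both the mean degree and the number of transitive edges per node. They predicted the offsets $-\log n$ and $\frac13\log n$. Theorem 1 gives a negative answer for typical draws from the unrestricted model. Theorem 2 confirms their prediction in the phase without hubs, and shows that the constant $1/3$ must be replaced when the decay exceeds $\log2$.

*Sources of the methods.* The first inequality in (3.2) is due to Chen, Huang, Zhou, Zou and Zuo [6], who prove it both by ordering the nodes and by Foster's theorem. Decompositions into triangle-connected pieces are common in the study of triangle counts; see, e.g., [13]. Random graphs built from independent small subgraphs were proposed in [2, 4], whereas here that structure is a conclusion. The insertion argument in Appendix B is a discrete form of the Georgii–Nguyen–Zessin identity [17]. The testing argument in Appendix D follows Le Cam [12].

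To our knowledge, Theorems 3 and 4 are the first consistency results for GWESP models based on one graph without additional structure.

## 6. Discussion

For large sparse networks, a GWESP term should be accompanied by a degree cap or a negative two-path term. With a cap, the model makes a prediction that can be checked against data: almost all triangles lie in cliques whose sizes are determined by the decay.

Three limitations remain. The results are asymptotic, and the exponent $\delta$ given by the proof is small. For Model 3 we prove rates of convergence but no limit law. Finally, Proposition 3 bounds the time needed to leave the phase without hubs, but not the mixing time within it.

---

# Supplement

Appendices A–D prove the results of Sections 3 and 4. Appendix E contains the auxiliary lemmas and the proof of Proposition 1, and does not depend on the other appendices.

## Appendix A. Proofs: Degeneracy of the unrestricted model

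**Proof of Theorem 1.** We may assume that $\Psi(\emptyset)=0$, so that $|\Psi(x)|\le A|x|$. Call the unnormalized probability of a graph its weight, and let $Z$ be the total weight. Put
$$p_s=e^{\eta_s},\qquad C_0=10(3A+2)e^{2A},\qquad\lambda=\frac{C_0\log n}n.$$
All constants in this proof depend only on $A$.

**Case 1: $p_s>\lambda(s+1)$ for some $s$.** Let $\bar p=\max_jp_j$. The graphs with at most $An$ edges have total weight at most
$$n^{2An}\big(e^A\max(1,\bar p)\big)^{An}.\tag{A.1}$$

Suppose that $\bar p\ge e^{2A}$. If $\eta$ is nondecreasing, the complete graph has weight at least $\bar p^{\,n^2/10}$. If $\eta$ is nonincreasing, the same is true of a balanced complete bipartite graph. Hence $\mathbb P(|X|\le An)\le e^{-cn^2}$.

Suppose that $\bar p<e^{2A}$. Then (A.1) is at most $e^{3An\log n}$, and $s+1=O(n/\log n)$. Put $p=e^{-2A}p_s\in(1/n,1)$. If $\eta$ is nondecreasing, consider the graphs in which $s+1$ given nodes are adjacent to all other nodes. Each of their edges has at least $s$ shared partners, so
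$$Z\ge p^{(s+1)n}(1+p)^{\binom{n-s-1}2}\ge\exp\Big(-(s+1)n\log n+\frac{pn^2}{10}\Big).$$
If $\eta$ is nonincreasing, we may take $s=0$, and the subgraphs of a balanced complete bipartite graph give $Z\ge\exp(pn^2/10)$. In both cases $Z\ge e^{(3A+1)n\log n}$ by the choice of $C_0$. Hence $\mathbb P(|X|\le An)\le e^{-n\log n}$.

**Case 2: $p_s\le\lambda(s+1)$ for all $s$.** Let $y$ be the set of edges of $x$ that lie in triangles. Then $s_e(x)=s_e(y)$ for $e\in y$, and the other edges have no shared partners in $x$ or in $x\setminus y$. Comparing $x$ with $x\setminus y$ gives
$$\mathbb P\big(X\in\mathscr C(A)\big)\le e^{A^2n}\sum_y\prod_{e\in y}\lambda\,(s_e(y)+1).\tag{A.2}$$
The sum is over the graphs $y$ with $n/A\le|y|\le An$ all of whose edges lie in triangles.

Let $d_i$ be the degrees in $y$, and let $\mathscr B=\{i:d_i>n^{1/3}\}$, so that $|\mathscr B|\le2An^{2/3}$. Let $h_i$ be the number of neighbors of $i$ in $\mathscr B$. The sequences $(d_i)$ and $(h_i)$ have sums at most $2An$, so they take $e^{O(n)}$ values. We fix them.

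Split $y$ into three parts: the edges $y_1$ that meet $\mathscr B$, the edges $y_2$ that lie in a triangle disjoint from $\mathscr B$, and the remaining edges $y_3$. Every edge satisfies
$$s_{ij}+1\le\min(d_i,d_j)\le d_id_j.$$
All shared partners of an edge of $y_3$ lie in $\mathscr B$, so such an edge also satisfies $s_{ij}+1\le2h_ih_j$.

We use two bounds. First, for every $m$,
$$\sum_{y':\,|y'|\le m}\ \prod_{ij\in y'}\lambda d_id_j\le(C_0\log n)^m\exp\Big(\sum_{i<j}\frac{d_id_j}n\Big)\le(C_0\log n)^me^{2A^2n}.\tag{A.3}$$
Second, if nonnegative numbers $q_e$ have sum at most $Q\le m$, then
$$\sum_{f:\,|f|\ge m}\ \prod_{e\in f}q_e\le\sum_{l\ge m}\frac{Q^l}{l!}\le\Big(\frac{3Q}m\Big)^m.\tag{A.4}$$
Let $\nu=n(\log n)^{-0.9}$.

*Graphs with $|y_1|+|y_2|\ge\nu$.* Color the edges of $y_2$ red or blue at random, and select the red edges that form a triangle with two blue ones. Some coloring selects at least $|y_2|/8$ edges. Let $f$ consist of these edges together with $y_1$, and let $y'=y\setminus f$. Then $|f|\ge\nu/8$, and $y'$ avoids $\mathscr B$.

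Each pair in $f$ either meets $\mathscr B$ or has a shared partner in $y'$. Given $y'$, there are at most $2An^{4/3}$ pairs of the second kind, and each has $\min(d_i,d_j)\le n^{1/3}$. So the sum of $\lambda\min(d_i,d_j)$ over both kinds of pairs is at most
$$\lambda\big(2An|\mathscr B|+2An^{5/3}\big)=O(n^{2/3}\log n).$$
Apply (A.4) to $f$, and then (A.3) to $y'$. These graphs contribute at most $\exp\big(-cn(\log n)^{0.1}+O(n\log\log n)\big)$ to the sum in (A.2).

*Graphs with $|y_1|+|y_2|<\nu$.* Here $\sum_{i\notin\mathscr B}h_i<\nu$ and $|y_3|\ge n/(2A)$. The sum of $2\lambda h_ih_j$ over pairs outside $\mathscr B$ is at most $\lambda\nu^2=C_0n(\log n)^{-0.8}$. Apply (A.3) to $y_1\cup y_2$ and (A.4) to $y_3$. These graphs contribute at most $\exp\big(-0.4\,n\log\log n/A+O(n)\big)$.

Inserting both bounds into (A.2) completes the proof. ∎

## Appendix B. Proofs: Random graphs without hubs

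Take $\delta$ and $M$ from Lemma 3, and call a motif *small* if it has at most $M$ edges.

Deleting a maximal motif from a graph leaves the other maximal motifs unchanged. By (3.1), distinct motifs $H_1,\dots,H_l$ therefore satisfy
$$\mathbb P\big(H_1,\dots,H_l\in\mathscr M(X)\big)\le z(H_1)\cdots z(H_l).\tag{B.1}$$
This holds for all parameter values.

Now assume critical scaling. Write $e^{3d_i(X)}$ as the product of $1+(e^{3d_i(H)}-1)$ over $H\in\mathscr M(X)$, and expand. By (B.1) and (E.3),
$$\mathbb E\,e^{3d_i(X)}\le\exp\Big(\sum_{H\ni i}z(H)e^{3|H|}\Big)\le C.\tag{B.2}$$
Similarly, the probability that two given nodes $i,j$ are within distance two is at most
$$\sum_{H\ni i,j}z(H)+\sum_{u\ne i,j}\ \sum_{H\ni i,u}z(H)\sum_{H'\ni u,j}z(H')\le\frac Cn.$$

Let $H$ be small. Suppose that no two nodes of $H$ are within distance two in $x$, and that all of them have degree at most $\Delta-M$ in $x$. Then $x\cup H\in\mathbb X$, and no triangle uses edges of both $x$ and $H$. So $H\in\mathscr M(x\cup H)$ and $p_{\theta^\star}(x\cup H)=z(H)\,p_{\theta^\star}(x)$. The last two displays and $\Delta\ge\log n$ now give
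$$z(H)(1-C/n)\le\mathbb P\big(H\in\mathscr M(X)\big)\le z(H)\qquad\text{for all small }H.\tag{B.3}$$

**Proof of Proposition 2.** For $u\in[0,1]$, let $\mathbb P_u$ be the law (3.1) with $z$ replaced by $ze^{ut}$. Since $\|t\|\le1$, the bounds (E.3) hold for $ze^{ut}$, uniformly in $u$ and $t$. Hence so do (B.1) and (B.3). The derivative in $u$ of $\log\mathbb Ee^{ut(X)}-\sum_Hz(H)(e^{ut(H)}-1)$ is
$$\sum_Ht(H)\Big[\mathbb P_u\big(H\in\mathscr M(X)\big)-z(H)e^{ut(H)}\Big].$$
In absolute value, the small motifs contribute at most $C\|t\|n^{-1}\sum_Hz(H)\le C\|t\|$, and the others at most $C\|t\|n^{-4}$. Integrate over $u$. ∎

Define
$$\mathbb G(t)=t(X)-\sum_Hz(H)t(H),\qquad\sigma^2(t)=\sum_Hz(H)t(H)^2.$$
By (E.3), $\sigma(t)\le C\sqrt n\,\|t\|$. Expanding the exponential in Proposition 2, and using (E.3) for the motifs that are not small, gives
$$\log\mathbb E\,e^{\mathbb G(t)}=\tfrac12\sigma^2(t)+O\big(\|t\|(1+\sigma^2(t))\big)\qquad\text{for }\|t\|\le1.\tag{B.4}$$
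If $\|t_n\|\to0$ and $\sigma(t_n)\to\sigma$, we can apply (B.4) to all multiples of $t_n$. It follows that $\mathbb G(t_n)\to N(0,\sigma^2)$ in distribution, with convergence of moments.

**Proof of Theorem 2.** (b) A fixed motif $F$ has order $n^{v(F)}$ copies, each with $z(H)$ of order $n^{\chi(F)-v(F)}$. The joint limit law follows from (B.4), applied to linear combinations of the functions $\mu_F^{-1/2}\mathbf 1(H\cong F)$. The bound on edges in noncritical motifs follows from (B.1) and (E.2). The bound on degrees follows from (B.2).

(a) Part (b) shows that critical scaling is sufficient. For necessity, let $j\in\{2,k\}$, and let $x\in\mathbb X$ have at most $An$ edges. At least $n/2$ nodes have degree at most $4A$, and each node has at most $\Delta^2=o(n)$ others within distance two. So at least $cn^j$ copies of $K_j$ can be added to $x$ as a maximal motif. Each resulting graph has at most $An+1$ maximal motifs, and so arises in at most $An+1$ ways. Therefore
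$$cn^j\exp\Big(\tbinom j2\big(\theta_1^\star+\theta_2^\star w(j-2)\big)\Big)\,\mathbb P(|X|\le An)\le An+1,$$
which gives
$$\theta_1^\star\le-\log n+O(1),\qquad\theta_1^\star+\theta_2^\star w(k-2)\le-\frac2k\log n+O(1).$$

By (B.1), $\mathbb EN_{K_2}\le Cn^2e^{\theta_1^\star}$, so $\theta_1^\star\ge-\log n-O(1)$. Since $\gamma w(k-2)=1-2/k$, it follows that $\theta_2^\star\le\gamma\log n+O(1)$.

Finally, suppose that $\theta_2^\star=\gamma\log n-\omega_n$ with $\omega_n\to\infty$ along a subsequence. For each motif other than a single edge, $z(H)$ is then at most $e^{-\omega_n}$ times its value under critical scaling. By (B.1) and (E.3), the expected number of edges in triangles is $o(n)$, a contradiction. ∎

**Proof of Proposition 3.** The graphs with degrees at most $\Delta$ have total weight at most $\prod_{H\in\mathscr H}(1+z(H))\le e^{Cn}$. The graphs in which node $1$ is adjacent to all others have total weight at least
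$$(c/n)^n\big(1+cn^{\gamma-1}\big)^{\binom{n-1}2}.$$
This proves the first claim. The two samplers have the same transition probabilities from every graph whose degrees are all less than $\Delta$. The sampler of Model 2 is stationary. By (B.2), it reaches degree $\Delta$ within $e^\Delta$ steps with probability at most $Cne^{-2\Delta}\to0$. ∎

## Appendix C. Proofs: Maximum likelihood estimators with capped degrees

Take $\Phi_r$ and $F_0$ from Lemma 4, and put $\kappa_0=\chi(F_0)>1/2$. For $a=(a_1,a_2,a_3,a_4)\in\mathbb R^3\times\mathbb R^q$ and $r\in[0,1]$, define
$$t_{a,r}(x)=a_1|x|+a_2W(x)+a_3\Phi_r(x)+\langle a_4,U(x)\rangle,\qquad\ell(t)=t(X)-\log\mathbb Ee^{t(X)}.$$
By Lemma 4, the log-likelihood ratio of $\theta$ to $\theta^\star$ is $\ell(t_\theta)$, where
$$t_\theta=t_{a(\theta),r},\qquad a(\theta)=\big(\theta_1-\theta_1^\star,\ \theta_2-\theta_2^\star,\ \theta_2(r-r^\star),\ \beta-\beta^\star\big).\tag{C.1}$$
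For each $r$, the function $a\mapsto\ell(t_{a,r})$ is concave and vanishes at $0$.

**Proof of Theorem 3.**

**Identifiability.** Write $\sigma=\sigma(t_{a,r})$. The terms of $\sigma^2$ that come from single edges, together with the assumption on the covariates, give
$$|a_1|+|a_4|\le C\sigma n^{-1/2}.\tag{C.2}$$
A fixed motif $F$ has a copy $H$ with $|t_{a,r}(H)|\le\sigma/\sqrt{\mu_F}$. By (C.2) and $\chi(F)\le1$,
$$|a_2W(F)+a_3\Phi_r(F)|\le C\sigma n^{-\chi(F)/2}.\tag{C.3}$$
Apply this to $K_k$ and $F_0$. Lemma 4 and compactness give, uniformly in $r\in[0,1]$,
$$|a|\le C\sigma n^{-\kappa_0/2},\qquad\|t_{a,r}\|\le C\Delta|a|\le C\sigma n^{-1/8}.\tag{C.4}$$

**Bounding the score.** Let $t\ge0$ be supported on small motifs, and put $m=\sum_Hz(H)t(H)$. By (B.1) and (B.3),
$$\mathbb E\,t(X)^2\le\sigma^2(t)+m^2,\qquad\mathbb E\,t(X)\ge(1-C/n)\,m.$$
By the Cauchy–Schwarz inequality, $m^2\le Cn\sigma^2(t)$. Hence $\mathbb E\,\mathbb G(t)^2\le C\sigma^2(t)$. Splitting $t$ into positive and negative parts removes the sign condition.

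Let $\mathscr L$ be the space of functions on small motifs of the form $f(H)+\langle u,U(H)\rangle$, where $u\in\mathbb R^q$ and $f$ depends only on the isomorphism type. Its dimension is bounded. Using a $\sigma$-orthonormal basis, we obtain
$$\Xi:=\sup_{t\in\mathscr L\setminus\{0\}}\frac{|\mathbb G(t)|}{\sigma(t)}=O_p(1).$$
With probability tending to $1$, all maximal motifs of $X$ are small. On that event, every $t$ whose restriction to small motifs lies in $\mathscr L$ satisfies
$$|\mathbb G(t)|\le\Xi\,\sigma(t)+Cn^{-4}\|t\|.\tag{C.5}$$

**Existence of $\widehat\theta$.** Fix $R>0$, and suppose that (C.5) holds and $\Xi\le R/4$. By (B.4) and (C.4),
$$\ell(t_{a,r})\le-R^2/4+o(1)<0\qquad\text{whenever }\sigma(t_{a,r})=R.$$
By concavity, $\ell(t_{a,r})<0$ whenever $\sigma(t_{a,r})\ge R$. The closed set $\{\theta:\ell(t_\theta)\ge0\}$ is therefore contained in the bounded set $\{\theta:\sigma(t_\theta)\le R\}$. Since $R$ is arbitrary, $\widehat\theta$ exists with probability tending to $1$, and $\sigma(t_{\widehat\theta})=O_p(1)$.

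**Quadratic expansion.** Put
$$T(H)=\big(|H|,W(H),W'(H),U(H)\big),\qquad J=\sum_Hz(H)T(H)T(H)^\top,$$
and let $\Gamma=\operatorname{diag}(1,1,\theta_2^\star,1,\dots,1)$ and $B=J^{1/2}\Gamma$. By (C.4) and (E.3), the eigenvalues of $J$ lie between $cn^{\kappa_0}$ and $Cn$.

Write $h=B(\theta-\theta^\star)$. If either $\sigma(t_\theta)$ or $|h|$ is bounded, then $|a(\theta)|=O(n^{-\kappa_0/2})$, and $|r-r^\star|\le|a(\theta)|$ because $\theta_2\to\infty$. Moreover,
$$t_\theta=\langle h,J^{-1/2}T\rangle+\tau_\theta,\qquad\tau_\theta=a_3(\Phi_r-\Phi_{r^\star})+a_2(r-r^\star)\Phi_{r^\star}.$$
By Lemma 4, $\|\tau_\theta\|=O(n^{-\kappa_0})$. Hence $\sigma(\tau_\theta)=O(n^{1/2-\kappa_0})\to0$, and $\sigma(t_\theta)=|h|+o(1)$. In particular, $B(\widehat\theta-\theta^\star)=O_p(1)$.

Let $Z_n^\circ=J^{-1/2}\mathbb G(T)$, which converges to $N(0,I)$ by (B.4). By (B.4) and (C.5), uniformly over bounded $h$,
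$$\ell(t_\theta)=\langle h,Z_n^\circ\rangle-|h|^2/2+o_p(1).$$
Comparing $\widehat\theta$ with the parameter for which $h=Z_n^\circ$ gives $B(\widehat\theta-\theta^\star)=Z_n^\circ+o_p(1)$.

**Fisher information.** Take any deterministic sequence $\theta$ with bounded $h$. For a unit vector $\xi$, put
$$f=\langle\xi,\ J^{-1/2}\Gamma^{-1}\nabla_\theta\log z_\theta\rangle.$$
Each coordinate of $\Gamma^{-1}\nabla_\theta\log z_\theta-T$ has norm $\|\cdot\|$ at most $Cn^{-\kappa_0/2}$. Hence $\|f-\langle\xi,J^{-1/2}T\rangle\|=O(n^{-\kappa_0})$, so that $\|f\|\to0$ and $\sigma(f)\to1$.

Apply (B.4) to $t_\theta+uf$ and to $t_\theta$, and subtract. For every $u\in\mathbb R$, this gives
$$\log\mathbb E_\theta\,e^{uf(X)}=u\,m_n+u^2/2+o(1),$$
where $m_n$ does not depend on $u$. So $\operatorname{Var}_\theta f(X)\to1$. This means that $(B^{-1})^\top\mathcal I(\theta)B^{-1}\to I$, uniformly over bounded $h$.

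In particular, $O_n=\mathcal I^{1/2}B^{-1}$ satisfies $O_n^\top O_n\to I$. Parts (a) and (b) follow, with $Z_n=O_nZ_n^\circ$.

**Rates.** The diagonal entries of $\mathcal I^{-1}$ are asymptotic to those of $\Gamma^{-1}J^{-1}\Gamma^{-1}$, and
$$(J^{-1})_{jj}=\max_{a\ne0}\frac{a_j^2}{\sigma^2(t_{a,r^\star})}\ge\frac cn.$$
By (C.2), the entries for $\theta_1$ and $\beta$ are $O(1/n)$. Applying (C.3) to $K_k$ and to a motif that attains $\kappa$ shows that the entries for $a_2$ and $a_3$ are $O(n^{-\kappa})$. If $k=3$, then $\Phi_r(K_3)=0$, and the entry for $a_2$ is $O(1/n)$.

For the remaining lower bounds, take $a=(0,-W'(K_k),W(K_k),0)$. Then $t_{a,r^\star}$ vanishes on all motifs with $\chi>\kappa$, so $\sigma^2(t_{a,r^\star})=O(n^\kappa)$ by (E.3). Here $a_3\ne0$, and $a_2\ne0$ when $k\ge4$. With Proposition 1, this proves (c).

If $r^\star$ is known, delete the third coordinate throughout. Then (C.2), together with (C.3) for $F=K_k$, gives (C.4) with $\kappa_0=1$. Also $\tau_\theta=0$, and Lemma 4 is not needed. ∎

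**Proof of Corollary 1.** The only critical cliques are $K_2$ and $K_3$, as shown in the proof of Proposition 1. They have $T=(1,0)$ and $T=(3,3)$, respectively. By (E.2) and (C.5), the other motifs contribute $o(n)$ to $J$ and $o_p(\sqrt n)$ to $\mathbb G(T)$. Now solve $J(\widehat\theta-\theta^\star)=\mathbb G(T)+o_p(\sqrt n)$. For $F=K_2,K_3$, this gives
$$\langle T(F),\widehat\theta-\theta^\star\rangle=\frac{N_F-\mu_F}{\mu_F}+o_p(n^{-1/2})=\log\frac{N_F}{\mu_F}+o_p(n^{-1/2}).$$
Finally, $\mu_F=\binom n{v(F)}\exp\langle T(F),(\theta_1^\star,\theta_2^\star)\rangle$. ∎

## Appendix D. Proofs: Maximum likelihood estimators with two-path terms

**Proof of Theorem 4.** We use the quantities $b(x)$, $g(s)$, $g_0$ and $D(x)$ defined in Appendix E.

**Sparsity.** Let $\omega(x)$ be the unnormalized probability of $x$, and put $\varepsilon=1-e^{\beta_2^\star/2}$. Since $U_1(x)\le2|x|$ and $U_2(x)\ge D(x)$,
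$$\omega(x)\,e^{|x|+|\beta_2^\star|U_2(x)/2}\le(1-\varepsilon)^{D(x)}\prod_{e\in x}Cn^{-2/(s_e+2)-g(s_e)}.$$
The function $g$ has finitely many zeros and is at least $g_0$ elsewhere. So there is a constant $\lambda\ge1$ such that each factor in the product is at most $\varepsilon(\lambda/n)^{2/(s_e+2)}$.

Let $S$ be a generating set of $x$ with $|S|\le b(x)$, from Lemma 1(a). The right-hand side is then at most
$$(\lambda/n)^{|S|}\,\varepsilon^{|x|-|S|}(1-\varepsilon)^{D(x)}.$$
Sum over $x$ using Lemma 2, and then over $S$. The empty graph has weight $1$, so
$$\mathbb E\exp\big(|X|+|\beta_2^\star|U_2(X)/2\big)\le(1+\lambda/n)^{\binom n2}\le e^{\lambda n/2}.$$
Hence, for some $A$, we have $|X|+U_2(X)\le An$ with probability at least $1-e^{-n}$.

**Isolated nodes.** Let $Y_0$ be the number of isolated nodes, and put
$$\pi(j,l)=\mathbb P\big(Y_0=j,\ |X|\le An,\ |X|+U_2(X)\le An+16A^2l\big).$$
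Let $x$ belong to this event, where $j\le n/4$ and $16Al\le n$. At least $n/4$ nodes have degree between $1$ and $4A$, and at most $2An$ pairs are within distance two. So there are at least $n^2/20$ ordered pairs $(u,v)$ of such nodes at distance at least three.

For each such pair, replace every edge $ui$ by $vi$. This operation has the following effects.

- It preserves $|x|$ and increases $Y_0$ by one.
- It does not decrease $W$, because no edge loses a shared partner.
- It changes $U_1$ by at most $8A$.
- It increases $U_2$ by at most $16A^2$. Indeed, pairs containing $u$ or $v$ contribute no more in total than before, by subadditivity of $w_{\rho_2}$. Any other pair gains at most one shared partner, and only if it consists of a neighbor of $u$ and a neighbor of $v$.

Since $\theta_2^\star>0$, the new graph has probability at least $c\,p_{\theta^\star}(x)$. It arises from at most $(j+1)\,n\,2^{8A}$ triples $(x,u,v)$. Therefore
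$$\pi(j,l)\le C\,\frac{j+1}n\,\pi(j+1,l+1).$$
Choose $\alpha>0$ so small that this applies, with factor at most $1/2$, for all $j,l\le2\alpha n$. Iterating gives $\pi(j,0)\le2^{-\alpha n}$ for $j\le\alpha n$. So $Y_0\ge\alpha n$ with probability tending to $1$.

**Small components.** Let $\mathscr F$ consist of the stars with one, two and three edges, the clique $K_k$, the motif $F_0$, and a motif $F_1$ that attains $\kappa$. The stars and $K_k$ have $\chi=1$, and every member has $1/2<\chi\le1$.

All statistics of Model 3 are additive over connected components, so Lemma 5 applies. Under $\theta^\star$, the weight $\zeta(F)$ is of order $n^{\chi(F)-v(F)}$. In (E.4), if $m\ge\alpha n$ and $c\le\alpha$ is small enough, then $R(j)\ge2$ for all $j\le2cn^{\chi(F)}$. Each value $j\le cn^{\chi(F)}$ then has conditional probability at most $2^{-cn^{\chi(F)}}$. Hence, with probability tending to $1$,
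$$\min(Y_F,Y_0)\ge cn^{\chi(F)}\qquad\text{for all }F\in\mathscr F.\tag{D.1}$$
Taking $F=K_2$ and $F=K_k$, and enlarging $A$, proves (a).

**Identifiability.** Define $t_{a,r}$, $\ell$ and $a(\theta)$ as in (C.1), now with $U=(U_1,U_2)$. Put
$$\mathcal N(a,r)=\max_{F\in\mathscr F}n^{\chi(F)/2}|t_{a,r}(F)|.$$
On the star with $j$ edges, $t_{a,r}$ equals
$$a_1j+a_{4,1}\big(w_{\rho_1}(j)+j\big)+a_{4,2}\tbinom j2.$$
The third difference of this expression over $j=0,1,2,3$ is $a_{4,1}(1-\rho_1)^2$. So the three stars determine $a_{4,1}$, and then $a_1$ and $a_{4,2}$.

It follows that (C.2), and (C.3) for $F\in\mathscr F$, hold with $\sigma$ replaced by $\mathcal N(a,r)$. By Lemma 4, $|a|\le C\,\mathcal N(a,r)\,n^{-\kappa_0/2}$, uniformly in $r$.

**Bounding the likelihood ratio.** Let $L_n=K\sqrt{\log n}$, where $K$ is a large constant. Let $R_F^\star$ be the statistic $R_F$ of Lemma 5 computed with $\theta^\star$. Let $\mathscr E$ be the event that (D.1) holds and
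$$|\log R_F^\star|\le\tfrac12L_nn^{-\chi(F)/2}\qquad\text{for all }F\in\mathscr F.$$
By Lemma 5, $\mathbb P(\mathscr E)\to1$.

Take $t=t_{a,r}$ with $\mathcal N(a,r)=L_n$, and let $\mathbb P_t$ be the law with density $e^{\ell(t)}$ with respect to $\mathbb P$. Lemma 5 applies to $\mathbb P_t$, with $R_F=R_F^\star e^{t(F)}$. For the $F$ that attains $\mathcal N(a,r)$, we have $|\log R_F|\ge\frac12L_nn^{-\chi(F)/2}$ on $\mathscr E$. Consequently,
$$\mathbb P\big(\mathscr E,\ \ell(t)\ge-1\big)\le e\,\mathbb P_t(\mathscr E)\le Cn^{1-cK^2}.$$

The set $\{(a,r):\mathcal N(a,r)=L_n\}$ lies in $[-1,1]^6$, so it contains an $n^{-5}$-net of itself with at most $Cn^{30}$ points. On this cube, with $r\in[0,1]$, the derivatives of $t_{a,r}(x)$ in $(a,r)$ are $O(n^4)$, uniformly in $x$. So moving to the nearest net point changes $\ell$ by at most $1$.

For large $K$, a union bound shows that, with probability tending to $1$, $\ell(t_{a,r})<0$ whenever $\mathcal N(a,r)=L_n$. By concavity, the same holds whenever $\mathcal N(a,r)\ge L_n$. On this event, $\widehat\theta$ exists and $\mathcal N(a(\widehat\theta),\widehat r)<L_n$.

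The first bound in (b) now follows from (C.2). Also $|a(\widehat\theta)|\to0$, so $\widehat r\to r^\star$. The vectors $(W,\Phi_{\widehat r})$ at $K_k$ and $F_1$ therefore have determinant bounded away from $0$. By (C.3),
$$|a_2|+|a_3|\le CL_nn^{-\kappa/2}.$$
Since $\widehat\theta_2\sim\gamma\log n$, this is the second bound in (b).

If $r^\star$ is known, set $a_3=0$ and omit $F_0$ and $F_1$. ∎

## Appendix E. Proofs: Auxiliary lemmas

A subset $S$ of a graph $x$ *generates* $x$ if $x$ can be obtained from $S$ by repeatedly adding an edge of $x$ that forms a triangle with two edges already present. Such additions do not change the connected components. So a generating set of a motif $H$ is connected, covers all nodes of $H$, and has at least $v(H)-1$ edges.

Let $D(x)$ be the number of pairs of nodes that have a shared partner in $x$. Put
$$b(x)=\sum_{e\in x}\frac2{s_e+2},\qquad g(s)=\frac s{s+2}-\gamma w(s)\ge0.$$
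Then
$$|x|-\gamma W(x)=b(x)+\sum_{e\in x}g(s_e).\tag{E.1}$$
The zeros of $g$ correspond to the critical cliques. Since $g(s)\to1-\gamma/(1-r^\star)>0$, its nonzero values are bounded below by some $g_0\in(0,1)$.

**Lemma 1.**

*(a) Every graph $x$ has a generating set with $|S|\le b(x)$.*

*(b) Let $L\ge1$, and put $\varepsilon_L=1/(64L^2(2L+1)^3)$. Let $H$ be a motif that is not complete, and let $m_L$ be the number of its edges with $s_e>L$. Then $H$ has a generating set with*
$$|S|\le b(H)+m_L-\varepsilon_L(|H|-m_L).$$

*(c) There is $\delta_0\in(0,1/2)$, depending only on $r^\star$, such that every motif $H$ other than a critical clique has a generating set with $|S|\le|H|-\gamma W(H)-\delta_0|H|$.*

**Proof.** (a) Let $V_e$ consist of the endpoints and the shared partners of $e$. Order the nodes uniformly at random. Let $S_0$ be the set of edges $e$ for which the first node of $V_e$ is an endpoint of $e$. Then $\mathbb E|S_0|=b(x)$.

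If $ij\notin S_0$ and $u$ is the first node of $V_{ij}$, then $ui$ and $uj$ have an earlier first endpoint than $ij$. By induction on the first endpoint, $S_0$ generates $x$.

(b) Call an edge *light* if $s_e\le L$, and *heavy* otherwise. Call two distinct edges *linked* if they lie in a common triangle. A light edge is linked to at most $2L$ edges.

A *diamond* is a set of four nodes $i,j,u,v$ in which all pairs except $uv$ are adjacent. Its *spine* is $ij$, and its other four edges form its *rim*. If $e$ and $f$ are linked and $V_f\not\subseteq V_e$, then $e$ lies in the rim of a diamond with spine $f$.

*Every light edge is a rim edge or is linked to a light rim edge.* Suppose that a light edge $e$ is not a rim edge. Then $V_f\subseteq V_e$ for all $f$ linked to $e$, so all such $f$ are light. Suppose that none of them is a rim edge either. Then $V_f=V_e$ for all of them, so $V_e$ is a clique. Every edge $f'$ of this clique is $e$, or is linked to $e$, or is linked to one of these $f$. Hence $V_{f'}\subseteq V_e$. So no chain of triangles leaves the clique, and $H$ is complete, a contradiction.

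It follows that the number of light edges is at most $2L+1$ times the number of light rim edges.

*There are many diamonds with no light rim edge in common.* Among the diamonds that have a light rim edge, choose a maximal family $\mathscr D$ in which no two share a light rim edge. Let $E_1$ be the set of their light rim edges. Let $E_2$ consist of $E_1$ and all edges linked to an edge of $E_1$. Then $|E_2|\le4(2L+1)|\mathscr D|$.

Let $ui\notin E_2$ be a light edge in the rim of a diamond with spine $ij$. By maximality, that diamond has a rim edge in $E_1$, so $ij\in E_2$. For a fixed ordered pair $(i,j)$, any two such nodes $u,u'$ are adjacent. Otherwise $i,j,u,u'$ would be a diamond with no rim edge in $E_1$, contrary to maximality. Since $ui$ is light, there are at most $L$ such nodes.

So there are at most $(2L+1)|E_2|$ light rim edges, and
$$|H|-m_L\le4(2L+1)^3|\mathscr D|.$$

*Each of these diamonds saves an edge with probability at least $(4L)^{-2}$.* Consider a diamond in $\mathscr D$. Its four nodes, together with the sets $V_e$ of its light rim edges, comprise at most $4L$ nodes. Call the diamond *successful* if $u$ and $v$ are the first two of these nodes in the random order. This has probability at least $(4L)^{-2}$. Since $u$ and $v$ are not adjacent, $V_e$ contains exactly one of them for each rim edge $e$, and that one is an endpoint of $e$. So all light rim edges of a successful diamond lie in $S_0$.

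Form $S$ by adding all heavy edges to $S_0$ and then deleting one light rim edge from each successful diamond. The other three rim edges of that diamond remain in $S$, and they generate the spine and then the deleted edge. So $S$ generates $H$, and
$$\mathbb E|S|\le b(H)+m_L-(4L)^{-2}|\mathscr D|.$$
This proves (b).

(c) Let $L$ be the largest zero of $g$, and put $\delta_0=g_0\varepsilon_L/4$. If $H$ is a noncritical clique, or if $m_L\ge\varepsilon_L|H|/4$, then $\sum_eg(s_e)\ge\delta_0|H|$, and we use (a) and (E.1). Otherwise, (b) gives $|S|\le b(H)-\varepsilon_L|H|/2$, and we use (E.1) again. ∎

**Lemma 2.** *For every graph $S$ and every $\varepsilon\in(0,1)$,*
$$\sum_{x\text{ generated by }S}\varepsilon^{|x|-|S|}(1-\varepsilon)^{D(x)}\le1.$$

**Proof.** Start from $S$. Repeatedly take the first untested nonadjacent pair that has a shared partner in the current graph, and add it with probability $\varepsilon$. Stop when no such pair is left.

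Suppose that $S$ generates $x$ and that every test agrees with $x$. Then the process ends at $x$, after $|x|-|S|$ successes and at most $D(x)$ failures. So each summand is at most the probability of ending at $x$. ∎

**Lemma 3.** *Let $\delta=\delta_0/4<1/8$. Consider Model 2 with $\Delta\le n^\delta$, under critical scaling. For every node $i$ and every $m\ge1$,*
$$\sum_{\substack{H\in\mathscr H\text{ not a critical clique}\\H\ni i,\ |H|=m}}z(H)\le n^{-2\delta m}.\tag{E.2}$$
*Moreover, there is $M$ such that, for every fixed $u\ge0$ and every set $I$ of at most two nodes,*
$$\sum_{H\in\mathscr H:\,|H|>M}z(H)e^{u|H|}\le Cn^{-4},\qquad\sum_{H\in\mathscr H\text{ containing }I}z(H)e^{u|H|}\le Cn^{1-|I|}.\tag{E.3}$$

**Proof.** Let $H$ appear in (E.2), and take $S$ from Lemma 1(c). Then
$$z(H)\le C^mn^{-|H|+\gamma W(H)}\le C^mn^{-|S|-4\delta m}.$$
There are at most $(4n)^l$ connected graphs with $l$ edges that contain $i$. Indeed, such a graph is described by a depth-first walk with $l$ forward steps and $l$ backward steps.

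Since $D(H)\le\Delta m$, Lemma 2 with $\varepsilon=n^{-\delta}$ shows that a given $S$ generates at most $(4n^\delta)^m$ members of $\mathscr H$ with $m$ edges. So the sum in (E.2) is at most
$$\sum_{l\le m}4^l\,\big(4Cn^{-3\delta}\big)^m\le n^{-2\delta m}.$$

Choose $M\ge5/\delta$ larger than the number of edges of every critical clique. Summing (E.2) over $i$ and over $m>M$ gives the first bound in (E.3).

The motifs with at most $M$ edges have finitely many shapes $F$. Each has $\chi(F)\le1$, by Lemma 1(a) and (E.1). Each therefore contributes $O(n^{\chi(F)-|I|})=O(n^{1-|I|})$ to the second sum. ∎

**Lemma 4.** *Let $r^\star\in(0,1)$. For $r\in[0,1]$, define*
$$\varphi_r(s)=\sum_{j=0}^{s-2}r^j\,w(s-1-j),\qquad\Phi_r(x)=\sum_{e\in x}\varphi_r(s_e).$$

*(a) We have $W_r-W=(r-r^\star)\Phi_r$, $\Phi_{r^\star}=W'$ and $0\le\varphi_r(s)\le s/(1-r^\star)$. For $r$ near $r^\star$, both $\varphi_r(s)$ and $\partial_r\varphi_r(s)$ are bounded uniformly in $s$.*

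*(b) There is a motif $F_0$ with $\chi(F_0)>1/2$ such that $(W(K_k),\Phi_r(K_k))$ and $(W(F_0),\Phi_r(F_0))$ are linearly independent for every $r\in[0,1]$.*

**Proof.** Part (a) follows by factoring $r^l-(r^\star)^l$ and using $w\le1/(1-r^\star)$.

For (b), suppose first that $r^\star\le1/2$. The function $s/(s+2)-w(s)/3$ vanishes at $s=0$ and $s=1$. Its increments are
$$\frac2{(s+2)(s+3)}-\frac{(r^\star)^s}3\ge0,$$
because $(s+2)(s+3)\le6\cdot2^s$. So $\gamma=1/3$, $k=3$, and $g$ is nondecreasing. Let $F_0$ be the diamond. Then $\chi(F_0)=(2+r^\star)/3$, $\Phi_r(F_0)=1$ and $\Phi_r(K_3)=0$.

Suppose now that $r^\star>1/2$, and let $F_0=K_{k+1}$. From $g(k-2)=0\le g(k-3)$ we obtain $\gamma(r^\star)^{k-3}\ge2/(k(k-1))$. Hence
$$\chi(K_{k+1})=1-\tbinom{k+1}2g(k-1)=\tbinom{k+1}2\gamma(r^\star)^{k-2}\ge r^\star\,\frac{k+1}{k-1}>\frac12.$$
Since $w(s)^2-w(s-1)w(s+1)=(r^\star)^{s-1}>0$, the ratio $w(s-1)/w(s)$ is strictly increasing in $s\ge1$. Each ratio $w(s-1-j)/w(s)$ is a product of such ratios. So $\varphi_r(s)/w(s)$ is strictly increasing in $s$ for every $r\in[0,1]$, which gives the linear independence. ∎

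**Lemma 5.** *Suppose that the probability of a graph on $n$ nodes is proportional to the product of positive weights $\zeta$ over its connected components. Assume that $\zeta$ depends only on the isomorphism type and equals $1$ on an isolated node. Fix a connected graph $F$ with $v\ge2$ nodes. Let $Y_F$ be the number of components isomorphic to $F$, let $Y_0$ be the number of isolated nodes, and put*
$$R_F=\frac{\zeta(F)\,(Y_0)_v}{\operatorname{aut}(F)\,(Y_F+1)}.$$
*Here $(y)_v=y(y-1)\cdots(y-v+1)$, and $\operatorname{aut}(F)$ is the number of automorphisms of $F$. Then, for $0<u\le1$ and $\mu\ge4v$,*
$$\mathbb P\big(|\log R_F|\ge u,\ \min(Y_F,Y_0)\ge\mu\big)\le Cn\,e^{-cu^2\mu},$$
*where $c$ and $C$ depend only on $v$.*

**Proof.** Condition on all components other than isolated nodes and copies of $F$. This fixes $m=Y_0+vY_F$. The conditional probability $\pi_j$ that $Y_F=j$ is proportional to
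$$\frac{m!}{(m-vj)!\,j!}\Big(\frac{\zeta(F)}{\operatorname{aut}(F)}\Big)^j.$$
Therefore
$$R(j):=\frac{\pi_{j+1}}{\pi_j}=\frac{\zeta(F)\,(m-vj)_v}{\operatorname{aut}(F)\,(j+1)},\qquad R_F=R(Y_F).\tag{E.4}$$

Suppose that $\min(j,m-vj)\ge\mu$. For small $c$, we have $|\log R(i)-\log R(j)|\le u/2$ whenever $|i-j|\le l:=\lfloor cu\mu\rfloor$. If $\log R(j)\ge u$, then $\pi_j\le e^{-ul/2}\pi_{j+l}$. If $\log R(j)\le-u$, then $\pi_j\le e^{-ul/2}\pi_{j-l}$. In both cases $\pi_j\le e^{-ul/2}$. Sum over the at most $n$ values of $j$. ∎

**Proof of Proposition 1.** The critical cliques have $\chi=1$. By Lemma 1(c), every other motif has $\chi(F)\le1-\delta_0|F|$. So only finitely many shapes have $\chi>0$. By Lemma 4(b), the maximum defining $\kappa$ is attained and exceeds $1/2$.

If $r^\star>1/2$, the ratio defining $\gamma$ is smaller at $s=2$ than at $s=1$, so $k\ge4$.

Let $r^\star\le1/2$. The argument in the proof of Lemma 4(b), which also applies to $r^\star=0$, shows that $\gamma=1/3$, $k=3$ and
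$$g(s)\ge g(2)=(1-2r^\star)/6\qquad\text{for }s\ge2.$$
In particular, the only critical cliques for $r^\star<1/2$ are $K_2$ and $K_3$.

Every motif other than $K_2$ and $K_3$ has an edge with $s_e\ge2$. So $\kappa$ is the maximum of $\chi$ over these motifs. The diamond has $\chi=(2+r^\star)/3$, and $K_4$ has $\chi=2r^\star$. It remains to bound $\chi(F)$ for motifs with at least six edges.

Give each edge of $F$ unit resistance, and let $\Omega_e$ be the effective resistance between the endpoints of $e$. Foster's theorem [8] states that $\sum_e\Omega_e=v(F)-1$ for every connected graph. By (E.1),
$$1-\chi(F)=\sum_{e\in F}\Big(\frac2{s_e+2}-\Omega_e+g(s_e)\Big).$$
Deleting edges cannot decrease effective resistance, so $\Omega_e\le2/(s_e+2)$. An edge with $s_e\ge2$ therefore contributes at least $g(2)$.

If $s_e=1$, then another edge of its triangle lies in a second triangle. These five edges give $\Omega_e\le5/8$, so $e$ contributes at least $1/24$. Hence
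$$1-\chi(F)\ge g(2)+5\min\{g(2),1/24\}\ge\min\Big\{1-2r^\star,\ \frac{1-r^\star}3\Big\}.$$
This proves the formula for $\kappa$. ∎
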